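# The recovery theorems for compressible signal pursuit, by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalali and Maleki proved that a least-squares search over the codebook of a compression code recovers a signal from few Gaussian measurements. Their theorem has a fixed-signal form and a uniform form. We prove both from scratch, with bounded noise allowed and with stronger conclusions. Every tail estimate comes from rescaling the variable in a Gaussian integral. No moment generating function, concentration theorem or singular-value bound is used.

## 1. The theorem and its known proof

Write $|\cdot|$ for the Euclidean norm. A compression code of rate $r$ and distortion $\delta>0$ for $\mathcal Q\subset\mathbb R^n$ has a codebook $\mathcal C\subset\mathbb R^n$ with $N\le 2^r$ elements. It assigns to each $x\in\mathcal Q$ a codeword $\tilde x$ with $|x-\tilde x|\le\delta$.

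Let $A$ be a $d\times n$ matrix with independent $\mathcal N(0,1)$ entries, where $1\le d<n$. We observe
$$y=Ax+z,\qquad |z|\le\zeta .$$
The noise $z$ may depend on $A$ and $x$. *Compressible signal pursuit* (CSP) returns any
$$\hat x\in\operatorname*{arg\,min}_{c\in\mathcal C}|y-Ac| .$$

Throughout, $0<b<1<a$ are arbitrary and
$$h(s)=(se^{1-s})^{d/2}.$$
In the notation of [1], $a=1+\tau_1$ and $b=1-\tau_2$, so that
$$h(a)=e^{-\frac d2(\tau_1-\log(1+\tau_1))},\qquad h(b)=e^{\frac d2(\tau_2+\log(1-\tau_2))}.$$

Jalali and Maleki state the following results, numbered as in the arXiv version of [1].

**Fixed signal** ([1, Theorem 1] for $\zeta=0$, and [1, Theorem 2] in general). For each $x\in\mathcal Q$, except with probability at most $h(a)+2^rh(b)$,
$$|\hat x-x|\le\delta\sqrt{\frac ab}+\frac{2\zeta}{\sqrt{bd}}.\tag{1}$$

**All signals at once** ([1, Theorem 5] for $\zeta=0$, and [1, Theorem 6] in general). For each $t\ge0$, except with probability at most $e^{-dt^2/2}+2^{2r}h(b)$, every $x\in\mathcal Q$ satisfies
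$$|\hat x-x|<\frac{2\delta}{\sqrt b}\Big(\sqrt{\frac nd}+1+t\Big)+\frac{2\zeta}{\sqrt{bd}}.\tag{2}$$

The proofs in [1] combine a union bound with two imported results.

1. **The two $\chi^2$ tail bounds.** The standard proof of each applies Markov's inequality to an exponential with a free parameter, computes a moment generating function, and optimizes the parameter.
2. **The Davidson–Szarek bound** $\mathbb P(\|A\|\ge\sqrt n+\sqrt d+t\sqrt d)\le e^{-dt^2/2}$ [2, Theorem II.13], used for (2). Its proof rests on a Gaussian comparison inequality and on concentration for Lipschitz functions of a Gaussian vector.

Rezagah, Jalali, Erkip and Poor [3] extend CSP to stationary sources. Their bound retains the factor $2+\sqrt{n/d}$ and the failure term $e^{-d/2}$. Beygi, Jalali, Maleki and Mitra [4] quote the CSP guarantee and analyse an efficient alternative. Similar union bounds appear in work on random projections [5, 6]. I know of no earlier proof of (1) or (2) simpler than that of [1].

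## 2. What is new

Let $\gamma_j$ be the standard Gaussian measure on $\mathbb R^j$. Put $B=\{u\in\mathbb R^d:|u|^2\le d\}$ and $p=\gamma_d(B)$.

**Theorem A.** For each $x\in\mathcal Q$, the bound (1) holds except with probability at most
$$(1-p)\,h(a)+p\,N h(b)\ \le\ \max\{h(a),\,2^rh(b)\}.$$

**Theorem B.** Except with probability at most $N(N-1)\,h(b)$, for all $x\in\mathcal Q$ and all $|z|\le\zeta$,
$$|\hat x-x|\le\delta+\frac{2\delta\sqrt{n+d-1}+2\zeta}{\sqrt{bd}}.\tag{3}$$

Theorem A contains the fixed-signal result, and replaces the sum of the two failure terms by their maximum.

Theorem B contains the uniform result. Since $d<n$, we have $\sqrt{n+d-1}<\sqrt n+\frac12\sqrt d$. Also $\delta<\delta/\sqrt b$. Hence (3) implies (2) already for $t=0$, and the failure term $e^{-dt^2/2}$ disappears.

There are two simplifications.

- **One substitution replaces both Chernoff arguments.** The usual proof rescales a Gaussian integral in order to evaluate the moment generating function. We apply that rescaling directly to the tail probability. Markov's inequality, the free parameter and the optimization are then unnecessary. The rest of the proof of Theorem A, a union bound and one chain of inequalities, is that of [1].
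- **The operator norm is not needed.** To choose between two codewords that differ in direction $v$, CSP sees the signal only through $\langle A^{\mathsf T}Av,x\rangle$. So it suffices to control finitely many vectors $A^{\mathsf T}Av$, and the same substitution does this. This removes the Davidson–Szarek theorem and the two theorems behind it, and is the larger saving.

The tools themselves are classical. Rescaling a Gaussian is the geometric form of exponential tilting. Identity (7) below is the first step in bidiagonalizing a Gaussian matrix [7, 8]. Estimate (8) is the lower-tail bound of Dasgupta and Gupta [9, Lemma 2.2], who prove it by Chernoff's method. We prove everything we use.

## 3. Proof of Theorem A

For $s>0$ and a Borel set $S\subset\mathbb R^d$, the substitution $g=\sqrt s\,u$ gives
$$\gamma_d(\sqrt s\,S)=s^{d/2}\int_S e^{(1-s)|u|^2/2}\,d\gamma_d(u).$$
If $(s,S)$ is $(b,B)$ or $(a,B^c)$, the integrand is at most $e^{(1-s)d/2}$ on $S$. Therefore
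$$\gamma_d\{|g|^2\le bd\}\le p\,h(b),\qquad \gamma_d\{|g|^2>ad\}\le(1-p)\,h(a).\tag{4}$$

For fixed $v\ne0$, the vector $Av/|v|$ has law $\gamma_d$. So, except with probability at most $(1-p)h(a)+pNh(b)$,
$$|A(x-\tilde x)|\le\sqrt{ad}\,|x-\tilde x|\qquad\text{and}\qquad |A(x-c)|\ge\sqrt{bd}\,|x-c|\quad\text{for all }c\in\mathcal C.$$
(These inequalities are trivial for zero vectors.) When they hold, $|y-A\hat x|\le|y-A\tilde x|$ gives
$$\sqrt{bd}\,|x-\hat x|\le|A(x-\hat x)|\le|A(x-\tilde x)|+2\zeta\le\sqrt{ad}\,\delta+2\zeta .$$
This is (1). ∎

## 4. Proof of Theorem B

Put $m=n-1\ge1$. Call a unit vector $v\in\mathbb R^n$ *good* if
$$|Av|^2>bd\qquad\text{and}\qquad\frac{|A^{\mathsf T}Av|^2}{|Av|^4}<\frac{d+m}{bd}.\tag{5}$$

**Step 1. If every direction between two distinct codewords is good, then (3) holds.**

If $\hat x=\tilde x$, the error is at most $\delta$. Otherwise write $\hat x-\tilde x=\ell v$ with $\ell>0$ and $|v|=1$. Expand $|y-A\tilde x-\ell Av|^2\le|y-A\tilde x|^2$ and divide by $\ell$:
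$$\ell\,|Av|^2\le2\langle A^{\mathsf T}Av,\,x-\tilde x\rangle+2\langle Av,z\rangle\le2\delta\,|A^{\mathsf T}Av|+2\zeta\,|Av|.\tag{6}$$
By (5), $\ell\le(2\delta\sqrt{d+m}+2\zeta)/\sqrt{bd}$. Since $|\hat x-x|\le\delta+\ell$, we obtain (3).

**Step 2. A fixed unit vector $v$ fails to be good with probability at most $2h(b)$.**

By (4), the first condition in (5) fails with probability at most $h(b)$.

For the second condition, rotation invariance lets us take $v$ to be the first coordinate vector. Write $A=[\,g\ \ M\,]$, where $g$ is the first column, so that $A^{\mathsf T}Av=(|g|^2,M^{\mathsf T}g)$. Given $g$, which is nonzero almost surely, the vector $w=M^{\mathsf T}g/|g|$ has law $\gamma_m$. Hence $(g,w)$ has law $\gamma_{d+m}$, and
$$\frac{|A^{\mathsf T}Av|^2}{|Av|^4}=1+\frac{|w|^2}{|g|^2}.\tag{7}$$

Define $\beta>1$ by $(\beta-1)m=(1-b)d$, that is, by $bd+\beta m=d+m$. By (7), failure of the second condition is the event
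$$E=\Big\{\frac{|g|^2}{bd}\le\frac{|w|^2}{\beta m}\Big\}.$$
Substitute $g=\sqrt b\,u$ and $w=\sqrt\beta\,u'$. Then $E$ becomes $S=\{|u|^2/d\le|u'|^2/m\}$, and
$$\mathbb P(E)=b^{d/2}\beta^{m/2}\int_S\exp\Big[\frac{(1-b)d}{2}\Big(\frac{|u|^2}{d}-\frac{|u'|^2}{m}\Big)\Big]\,d\gamma_{d+m}(u,u').$$
The integrand is at most $1$ on $S$, and $\beta\le e^{\beta-1}$. Thus
$$\mathbb P(E)\le b^{d/2}e^{(\beta-1)m/2}=b^{d/2}e^{(1-b)d/2}=h(b).\tag{8}$$

Finally, $v$ is good if and only if $-v$ is. A union bound over the $N(N-1)/2$ unordered pairs of codewords completes the proof. ∎

## 5. Remarks

The proofs above do not depend on these remarks.

**The thresholds $\alpha$ and $2\alpha$.** The headline conclusions of [1] follow directly. Let $\zeta=0$, and suppose a family of codes has
$$\limsup_{\delta\to0}\frac{r(\delta)}{\log_2(1/\delta)}=\alpha.$$
For small $\delta$, take $a=\log(1/\delta)$ and $b=\delta^{2\theta}$ with $0<\theta<1$. As $\delta\to0$, the error bounds (1) and (3) tend to zero, $h(a)\to0$, and $h(b)\le e^{d/2}\delta^{\theta d}$. The failure probability therefore tends to zero in Theorem A if $\theta d>\alpha$, and in Theorem B if $\theta d>2\alpha$. So $d>\alpha$ measurements suffice for a fixed signal, and $d>2\alpha$ suffice for all signals at once.

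**Analog signals.** The proof of Theorem A uses only that $A$ is linear on the span of $\{x\}\cup\mathcal C$ and that $Av/|v|$ has law $\gamma_d$ for each nonzero $v$ in that span. Integration against $d$ independent Wiener processes has these properties on $L_2([0,1])$. The same proof thus gives [1, Theorems 10 and 11]. We do not treat the separate statements in [1] for Gaussian noise.

**The additive $\delta$.** The proof of Theorem 5 in the arXiv version of [1] ends with a bound on $|\hat x-\tilde x|$, whereas the statement concerns $|\hat x-x|$. The triangle inequality would add $\delta$ to the stated bound. Theorem B has enough slack to absorb this term, so it establishes (2) exactly as stated.

## References

[1] S. Jalali and A. Maleki, *From compression to compressed sensing*, Appl. Comput. Harmon. Anal. 40 (2016); arXiv:1212.4210.

[2] K. R. Davidson and S. J. Szarek, *Local operator theory, random matrices and Banach spaces*, in Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001.

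[3] F. E. Rezagah, S. Jalali, E. Erkip and H. V. Poor, *Compression-based compressed sensing*, arXiv:1601.01654.

[4] S. Beygi, S. Jalali, A. Maleki and U. Mitra, *An efficient algorithm for compression-based compressed sensing*, arXiv:1704.01992.

[5] P. Indyk and A. Naor, *Nearest-neighbor-preserving embeddings*, ACM Trans. Algorithms 3 (2007).

[6] K. Vu, P.-L. Poirion and L. Liberti, *Gaussian random projections for Euclidean membership problems*, arXiv:1509.00630.

[7] J. W. Silverstein, *The smallest eigenvalue of a large dimensional Wishart matrix*, Ann. Probab. 13 (1985).

[8] I. Dumitriu and A. Edelman, *Matrix models for beta ensembles*, J. Math. Phys. 43 (2002); arXiv:math-ph/0206043.

[9] S. Dasgupta and A. Gupta, *An elementary proof of a theorem of Johnson and Lindenstrauss*, Random Structures & Algorithms 22 (2003), 60–65.
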